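\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\def\H{\mathbb H}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\s{\sigma}
\def\e{\varepsilon}
\def\D{\mathcal D}
\def\II{\mathrm{II}}
\def\tr{\operatorname{tr}}

\numberwithin{equation}{section}

\begin{document}

\title[Failure of a hyperbolic Alexandrov-Fenchel inequality]{The hyperbolic Alexandrov-Fenchel quermassintegral inequalities do not extend to two-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 4$ we construct a smooth bounded domain $\Omega$ in the hyperbolic space $\H^n$ whose boundary has $\s_1>0$ and $\s_2>0$, and whose quermassintegrals satisfy
\[
W_3(\Omega)<\frac{n-3}{n-2}\,W_2(\Omega).
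\]
Every geodesic ball satisfies the opposite inequality. Hence $k$-convexity alone does not imply the Alexandrov-Fenchel quermassintegral inequalities in $\H^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a smooth bounded domain with boundary $\Sigma$. Let $\s_k$ be the $k$-th elementary symmetric function of the principal curvatures of $\Sigma$, and put $p_k=\s_k/C_{n-1}^k$. For convex $\Omega\subset\R^n$, the Alexandrov-Fenchel inequalities say that
\begin{equation}\label{euc}
\Big(\frac1{\omega_{n-1}}\int_\Sigma p_k\Big)^{\frac1{n-1-k}}\ge
\Big(\frac1{\omega_{n-1}}\int_\Sigma p_j\Big)^{\frac1{n-1-j}},\qquad 0\le j<k\le n-2,
\end{equation}
where $\omega_{n-1}=|\S^{n-1}|$. It is a long-standing question, going back to Trudinger \cite{Tr}, whether \eqref{euc} holds as soon as $\Omega$ is \emph{$k$-convex}, that is, $\s_1,\dots,\s_k\ge0$. Guan-Li \cite{GL} proved this for star-shaped domains, and Chang-Wang \cite{CW} obtained non-sharp inequalities for $(k+1)$-convex domains. Very recently J. Li and X. Li removed star-shapedness for mean convex surfaces in $\R^3$ \cite{LL2}, and for $k=n-2$, $j=n-3$ when $\Sigma$ is a topological sphere \cite{LL1}.

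We study the same question in the hyperbolic space $\H^n$. There the quermassintegrals are given by
\[
W_0=|\Omega|,\qquad W_1=\frac{|\Sigma|}n,\qquad W_{k+1}=\frac1n\int_\Sigma p_k-\frac k{n-k+1}W_{k-1};
\]
see \cite{So,WX}. The Alexandrov-Fenchel inequalities take the form
\begin{equation}\label{hyp}
W_{k+1}(\Omega)\ge W_{k+1}(B)\quad\hbox{if $B$ is a geodesic ball with } W_l(B)=W_l(\Omega),
\end{equation}
for $0\le l\le k\le n-2$. A weaker, linear, version is due to Gallego-Solanes \cite{GS}: convex domains satisfy
\begin{equation}\label{gs}
\frac{W_{k+1}(\Omega)}{n-k-1}>\frac{W_l(\Omega)}{n-l}.
\end{equation}

The sharp inequalities have been established under successively weaker hypotheses. Ge-Wang-Wu \cite{GWW,GWW2} compared $\int\s_4$, and then every $\int\s_{2k}$, with the area for horospherically convex hypersurfaces. Wang-Xia \cite{WX} proved all of \eqref{hyp} in that class. After work under sectional curvature conditions \cite{ACW,LWZZ}, Wei-Zhang \cite{WZ} have now proved \eqref{hyp} for all convex bodies. Beyond convexity, Li-Wei-Xiong \cite{LWX} proved the case $k=2$, $l=1$ for star-shaped two-convex domains, and Brendle-Guan-Li \cite{BGL} proposed a flow approach for star-shaped $k$-convex domains.

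In view of \cite{LL1,LL2,WZ} one might expect this development to end with \eqref{hyp} for all $k$-convex domains. We show that it cannot.

\begin{thm}\label{main}
Let $n\ge4$. There is a bounded connected domain $\Omega\subset\H^n$ with smooth embedded boundary such that $\s_1>0$ and $\s_2>0$ on $\partial\Omega$, and
\begin{equation}\label{fail}
W_3(\Omega)<\frac{n-3}{n-2}\,W_2(\Omega).
\end{equation}
In particular both \eqref{hyp} and \eqref{gs} fail for two-convex domains when $k=l=2$.
\end{thm}

As far as we know, this is the first counterexample to \eqref{hyp} under the natural curvature hypothesis. Disjoint copies of $\Omega$ have the same ratio $W_3/W_2$, so large balls miss the minimum by a fixed factor. Our method is limited to $k=2$. It does not decide the cases $k=1$ and $k\ge3$, and it says nothing about star-shaped domains or about the Euclidean problem (see Remark \ref{rk}).

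Let us explain where the example comes from. Put
\begin{equation}\label{func}
\begin{split}
\D(\Omega)&:=n(n-1)\big((n-2)W_3-(n-3)W_2\big)\\
&\phantom{:}=2\int_\Sigma\s_2-(n-3)\int_\Sigma\s_1-2(n-2)|\Sigma|+(n-1)(n-3)|\Omega|.
\end{split}
\end{equation}
For balls $\frac{d}{dr}W_k(B_r)=\frac{n-k}n\int p_k$ and $p_3>p_2$, so $\D(B_r)>0$. We must find a domain with $\D<0$.

Consider a thin plate, namely a slight thickening of a large ball in a hyperplane. Per unit area of its rim, $\D$ is close to $4(n-2)-(n-3)\pi-4$, which is positive. The first term is the mass of $2\s_2\,dA$. Regard $\s_2\nu\,dA$ as a force. Along the rim the normal $\nu$ sweeps out a half circle, and the resultant of this force is only $\pi/4$ times its mass. If we had to pay only for the resultant, $\D$ would become $\pi-4<0$.

A single plate cannot achieve this, but a large number of plates can achieve it together. We suspend them from a common network of thin sheets, which meet in threes. The main difficulty is to build a two-convex triple junction on which nearly all of $\s_2\,dA$ has one prescribed normal direction. This is done in Proposition \ref{junction}. The junction is the envelope of the translates of a hypersurface of revolution along a slightly bent saddle tower of Karcher \cite{Ka}. The hypersurface of revolution is an asymmetric variant of the classical scalar-flat paraboloid in $\R^4$.

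Section 2 contains a smoothing lemma for two-convex sets with corners and the facts we need about the saddle tower. In Section 3 we construct the junction, the network and the plates, and prove Theorem \ref{main}.

\section{Preliminaries}

Let $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$, viewed also as a set of quadratic forms. It is a convex cone, stable under addition of nonnegative forms, and the restriction of a form in $\Gamma_3$ to a hyperplane lies in $\Gamma_2$; see \cite{CNS}. We have $\{\s_2>0\}=\Gamma_2\cup(-\Gamma_2)$. In three variables, an element of $\Gamma_2$ has $\kappa_i+\kappa_j>0$ for $i\ne j$.

We use the upper half-space model of $\H^n$, with height $z>0$, and put $e=-\partial_z$. If a hypersurface has Euclidean outer unit normal $\nu$, principal curvatures $\kappa_i$ and area element $dA$, then its hyperbolic principal curvatures and area element are
\begin{equation}\label{conf}
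z\kappa_i+\langle\nu,e\rangle\qquad\hbox{and}\qquad z^{1-n}dA .
\end{equation}

A closed set is \emph{regular} if near each boundary point it is the epigraph of a semiconvex function, in suitable Euclidean coordinates. We say that $\Omega_j\to\Omega$ \emph{regularly} if the sets and their boundaries converge locally, and the graph functions can be taken uniformly semiconvex and uniformly convergent.

Regular sets have locally positive reach. The local Steiner formula therefore defines support measures on the space of pairs (point, outer unit normal). They are locally determined and equal $\s_j\,dA$ where the boundary is smooth. Under regular convergence they converge weakly, with locally bounded variation; see \cite{Fe,RZ}. By \eqref{conf}, $\D$ extends to compact regular subsets of $\H^n$ and is continuous under regular convergence.

A regular set $\Omega$ in $\R^4$ or $\H^n$ is \emph{admissible} if locally there is $c_0>0$ with the following property. Whenever a smooth domain touches $\partial\Omega$ from inside, its principal curvatures at the point of contact satisfy $\kappa-c_0(1,\dots,1)\in\overline\Gamma_2$. For smooth $\partial\Omega$ this means $\s_1,\s_2>0$.

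If two regular sets have no opposite outer normals at a common boundary point, then they are locally epigraphs over a common hyperplane. Their intersection is then regular, and both admissibility and regular convergence pass to it.

\begin{lemm}\label{smooth}
Let $\Omega$ be admissible, and compact modulo a (possibly trivial) group of isometric translations. Then $\Omega$ is a regular limit of smooth domains with $\s_1,\s_2>0$ and with the same translation invariance.
\end{lemm}

\begin{proof}
Let $d$ be the distance to $\partial\Omega$, on a thin inner collar. It is uniformly semiconcave, because $\Omega$ has uniform exterior balls. At a point $x$ where $d$ is twice differentiable, $-\nabla^2d$ has the eigenvalue $0$ in the direction $\nabla d$, and eigenvalues $\kappa_i\ge-C$ on the orthogonal complement.

Touch $\{d\ge d(x)\}$ from inside at $x$ by a smooth domain with curvatures arbitrarily close to $\kappa$. Its outer parallel set at distance $d(x)$ touches $\partial\Omega$ from inside. The curvatures there are arbitrarily close to $\kappa_i/(1+d\kappa_i)$ in $\R^4$, and to $(\kappa_i+\tanh d)/(1+\kappa_i\tanh d)$ in $\H^n$. Both are at most $\kappa_i+2d$. Hence $\kappa-c_0/2\in\overline\Gamma_2$ if the collar is thin.

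Put $\kappa'=\kappa-c_0/4$. Then $\s_2(\kappa')\ge c(1+\s_1(\kappa'))$. Writing $\kappa'$ as a nonnegative vector minus a constant vector, we get
\[
\s_3(\kappa')\ge-C\big(1+\s_1(\kappa')+\s_2(\kappa')\big)\ge-C\s_2(\kappa').
\]
The Hessian of $U=\exp(-\Lambda d)$ has eigenvalues $\Lambda U\cdot(\kappa,\Lambda)$. So for large $\Lambda$ it lies almost everywhere in $\overline\Gamma_3+c\,\mathrm{Id}$, and its singular part is nonnegative.

Let $U_h$ be the Euclidean mollification of $U$ at scale $h$. The cone $\Gamma_3$ is convex and conformally invariant, and $U$ is Lipschitz, so the Christoffel symbols cause only an error $O(h)$. Thus $\nabla^2U_h\in\Gamma_3$ for small $h$. Near the boundary, $U_h$ is uniformly semiconvex and decreases at a definite rate in the direction of the epigraph. The level sets $\{U_h=1-h'\}$, with $h\ll h'\to0$, bound the required domains.
\end{proof}

This proof is local, so it also applies to compact portions of any admissible set. Let $\T=\R/\Z$, with coordinate $s$. For an admissible set in the flat space $\R^3\times\T$ we denote by $\mu$ the support measure that extends $\s_2\,dA$.

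\begin{lemm}\label{mu}
The measure $\mu$ is nonnegative and has the following properties.
\begin{enumerate}[(i)]
\item If the set is compact, then $\int\nu\,d\mu=0$.
\item For a set $W\times\T$ with $W$ convex, the measure of a part of the boundary is the area of its Gauss image in $\S^2$.
\item Suppose the boundary contains a graph over a ball of radius $2r_0$ with Lipschitz constant $p_0\le1$. Then the part over the concentric ball of radius $r_0$ has measure at most $C(r_0)p_0^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (ii) holds because $\s_2$ is then the Gauss curvature of $\partial W$. For the other assertions we may assume that the boundary is smooth, by Lemma \ref{smooth}. The first Newton tensor satisfies $0\le T_1\le2\s_1$. For a constant vector $v$ we have \cite{Re}
\[
\operatorname{div}v^\top=-\s_1\langle v,\nu\rangle,\qquad \operatorname{div}(T_1v^\top)=-2\s_2\langle v,\nu\rangle .
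\]
The second identity gives (i). For (iii), let $v$ be the direction of the graph, so that $|v^\top|\le p_0$, and test both identities with cut-off functions. The first gives $\int\s_1\le Cp_0$ over the ball of radius $3r_0/2$. The second then gives $\int\s_2\le Cp_0^2$ over the ball of radius $r_0$.
\end{proof}

Let $u_1,u_2,u_3$ be unit vectors in $\R^2$ with sum zero. We use Karcher's saddle tower with three pairs of parallel ends \cite{Ka}; see also \cite{PT}. It is generated by the conjugate of the Jenkins-Serrin graph over an equilateral triangle, regarded as an equilateral hexagon. We need the following known properties.

\begin{prop}[\cite{Ka,PT}]\label{tower}
There is a domain $D\subset\R^2\times\T$, invariant under the dihedral group permuting the $u_i$, whose boundary $S$ is a properly embedded minimal surface. Conformally $S$ is a sphere with six punctures, to which the Gauss map extends as a nonconstant meromorphic function. For some $b>0$, the six ends of $S$ are graphs over the half-cylinders $\{ru_i\pm bu_i^\perp:\ r\gg1\}\times\T$ of functions that decay exponentially with all derivatives. The three ends of $D$ lie between the pairs of parallel ends.
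\end{prop}

Let $\omega$ be the outer unit normal of $D$ and $A$ the second fundamental form of $S$. Extend the coordinate $r=\langle x,u_i\rangle$ on the ends to a smooth function $r\ge1$ on $S$.

\begin{lemm}\label{fpsi}
There are constants $\beta,c,C_0>0$ and smooth functions $f,\psi$ on $S$ with
\[
\Delta f=-\beta|A|^2,\qquad -(\Delta\psi+|A|^2\psi)\ge cr^{-2}.
\]
On the ends, $f+r$ decays exponentially with all derivatives, and $\psi=r+\log r-C_0$.
\end{lemm}

\begin{proof}
The function $\Delta r$ has compact support and integral $6$. The form $|A|^2dA$ extends smoothly over the punctures. Put $\beta=6/\int|A|^2$. Then $\Delta f_1=\Delta r-\beta|A|^2$ has a smooth solution on the compactified surface. We average $f_1-r$ over the dihedral group, which is transitive on the ends, and subtract a constant. This gives $f$.

The form $A$ has finitely many zeros. Hence a small, compactly supported perturbation $\phi$ of the constant $1$ satisfies $\Delta\phi+|A|^2\phi>0$ everywhere. On the ends $\Delta(r+\log r)=-|\nabla r|^2/r^2$. So $\psi=r+\log r-C_0\phi$ works for large $C_0$.
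\end{proof}

\section{A two-convex counterexample in the hyperbolic space}

For small $\e>0$ we put
\[
\eta=\e^{1/(2n)},\qquad\delta=\e\eta,\qquad L=(\log\e)^2 .
\]
Constants $c,C>0$ do not depend on $\e$. We identify a subset $W$ of $\R^3$ with $W\times\T$.

We begin with the junction. Write the points of $\R^3\times\T$ as $(x,t)$, with $x\in\R^2\times\T$ and $t\in\R$. Let $\xi_i$ be the unit vector in the direction $u_i-\e\partial_t$.

\begin{prop}\label{junction}
For every small $\e$ there is an admissible set $Y_\e\subset\R^3\times\T$ with the following properties.
\begin{enumerate}[(i)]
\item $Y_\e$ is the union of a compact core and three disjoint wings $V_i=Y_\e\cap\{\langle x,u_i\rangle\ge3L\}$. Each wing is a convex subset of $\R^3$. A point of $V_i$ with $\langle x,u_i\rangle=r$ is within distance $C(1+\delta r)$ of the line $\R\xi_i$.
\item There is an open cone $\mathcal C_i$ with vertex $0$ such that $\mathcal C_i\cap\{\langle x,u_i\rangle\ge3L\}\subset V_i$. It contains the vectors $u_i-\e\partial_t+au_i^\perp$ with $|a|\le\delta/2$.
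\item $\mu(Y_\e)\le C\e L$ and $\int(1-\langle\nu,\partial_t\rangle)\,d\mu\le C\delta L$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\emph{Step 1. The bent tower.}
Consider the embedding $q\mapsto(q+\delta\psi\omega,\ \e f)$ of $S$. On an end it differs by an exponentially small term from
\begin{equation}\label{sheet}
(r,s)\mapsto r(u_i-\e\partial_t)\pm\big(b+\delta\psi(r)\big)u_i^\perp+s\,\partial_s .
\end{equation}
We cut off that term between $r=L$ and $r=2L$. This is a change of size $O(\e^{10})$ in $C^2$. The resulting surface $S_\e$ is the graph of a function $\tau$ over the boundary $S'$ of a domain $D'\subset\R^2\times\T$. The function $\tau$ is $C\e$-Lipschitz for the ambient distance, and $|\nabla^2\tau|\le C\e$. The distance $d$ to $S'$ satisfies $d(x)\le C(1+\delta|x|)$ in $D'$.

Let $\nu=(\nu',\cos\alpha)$ be a unit normal of $S_\e$ with $\nu'$ pointing out of $D'$, and suppose that $p:=\sin\alpha\ge c\sqrt\delta$. The part of $\nu'$ tangent to $S$ is $O(\e)$, so $\langle\nu',\omega\rangle=p+O(\e)\ge p/2$. The metric of $S_\e$ is $g_S+2\delta\psi A+O(\e^2)$. Its second fundamental form in the direction $\nu$ is
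\[
\II=\langle\nu',\omega\rangle\,(A-\delta\nabla^2\psi+\delta\psi A^2)-\e\cos\alpha\,\nabla^2f+O(\e^2).
\]
Therefore
\begin{equation}\label{trdet}
\begin{split}
\tr\II&=-\delta\langle\nu',\omega\rangle(\Delta\psi+|A|^2\psi)+\e\beta\cos\alpha\,|A|^2+O(\e^2),\\
\det\II&=-\tfrac12p^2|A|^2+O(\e p|A|+\e^2).
\end{split}
\end{equation}

\medskip
\noindent\emph{Step 2. The hypersurface of revolution.}
For $0<\alpha<\pi$ define $\rho,\rho_1>0$ by
\begin{equation}\label{profile}
\begin{split}
\rho\sin^2\alpha&=\delta(1+\sin\alpha)+2\e\beta\int_\alpha^\pi\cos^2\alpha'\,d\alpha',\\
\rho_1\sin^3\alpha&=\delta(2+\sin\alpha)+2\e\beta(\pi-\alpha).
\end{split}
\end{equation}
Then $d\rho/d\alpha=-\rho_1\cos\alpha$. Define $t(\alpha)$ by $dt/d\alpha=-\rho_1\sin\alpha$ and $t(\pi/2)=0$. This gives a function $\rho=g(t)$ on $\R$ with
\[
g'=\cot\alpha,\qquad c/\e\le g''\le1/\delta,\qquad 0<\min g=g(0)\le C\e .
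\]

Fix a large constant $\rho_*$. Where $g>\rho_*$ we modify $g$, keeping $0<g''\le1/\delta$, so that $|g'|\le C\delta^{-1/2}$ everywhere. This is possible because $\rho\sin^2\alpha\ge\delta$. We continue to write $g'=\cot\alpha$, so that $p\ge c\sqrt\delta$ always.

Let $Z=\{(v,t)\in\R^3\times\R:\ |v|<g(t)\}$. The complement of $Z$ has outer normal $(-pv/|v|,\cos\alpha)$. Its second fundamental form $B$ has one positive and two negative eigenvalues. Put $R=\tr B^{-1}$. Where $g\le\rho_*$ the principal radii are $\rho_1,-\rho/p,-\rho/p$, and \eqref{profile} gives
\begin{equation}\label{R}
R=\frac{2\e\beta\cos\alpha-\delta}{p^2}.
\end{equation}

\medskip
\noindent\emph{Step 3. The set $Y_\e$.}
Lifting $D'$ to $\R^3$, we define
\[
\Phi(x,t)=\min_{q\in S'}\big(|x-q|-g(t-\tau(q))\big),\qquad Y_\e=\{(x,t):\ x\in D',\ \Phi(x,t)\ge0\}.
\]
Thus $Y_\e$ avoids $X+Z$ for every $X\in S_\e$. As $\e\to0$, the function $q\mapsto g(t-\tau(q))$ has Lipschitz constant $o(1)$ and Hessian $o(1)$. Consequently a minimizer $q$ has the following properties: $|x-q|\le2d(x)$, the open segment from $x$ to $q$ lies in $D'$, and this segment makes an angle $o(1)$ with the normal of $S'$. We choose $\rho_*$ so that $|x-q|\le\rho_*$ whenever $r(q)\le5L$.

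Fix a small constant $d_0$. If $d(x)\le d_0$, every minimizer is within distance $o(d(x))$ of the nearest point of $S'$. The minimized function is strictly convex there, so the minimizer is unique and nondegenerate, and $\partial Y_\e$ is smooth.

If $d(x)\ge d_0/2$ and $\Phi(x,t)=0$, then every minimizer has $|t-\tau(q)|\ge c\sqrt\delta\,d(x)$, whereas $\tau$ varies by at most $C\e\,d(x)$ among minimizers. So $g'(t-\tau(q))$ has the same sign for all of them. Over $\{d\ge d_0/2\}$ the boundary therefore consists of an upper and a lower graph. Since $\Phi$ is locally semiconcave in $D'\times\R$, the set $Y_\e$ is regular.

\medskip
\noindent\emph{Step 4. Admissibility.}
Let $(x,t)\in\partial Y_\e$, let $q$ be a minimizer, and put $X=(q,\tau(q))$. The outer normal $\nu$ of the complement of $X+Z$ at $(x,t)$ is a normal of $S_\e$ at $X$ of the kind considered in Step 1. Put
\[
\Theta=\tr\II+R\det\II .
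\]

\noindent{\bf Claim.} $0<\Theta\le C\delta$, and $\II$ has a positive eigenvalue.

\smallskip
If $r(q)\ge2L$, then by \eqref{sheet} the form $\II$ has rank one, with a positive eigenvalue of size $O(\delta)$. The Claim is then clear.

If $r(q)\le2L$, we insert \eqref{trdet} and \eqref{R}. The terms $\pm\e\beta\cos\alpha\,|A|^2$ cancel, and we are left with
\[
\Theta=-\delta\langle\nu',\omega\rangle(\Delta\psi+|A|^2\psi)+\frac\delta2|A|^2+O\Big(\e^2+\frac{\e^2|A|}p+\frac{\e^3}{p^2}\Big).
\]
By Young's inequality and $p^2\ge c\delta$, the error is at most $\frac\delta2|A|^2+C\e^2\eta^{-2}$. Lemma \ref{fpsi} now gives
\[
c\,\delta^{3/2}L^{-2}-C\e^2\eta^{-2}\le\Theta\le C\delta .
\]
The left side is positive for small $\e$, since $\eta\ge\e^{1/8}$. If $\II$ were nonpositive, then $0\le\det\II\le(\tr\II)^2$ and $|R\tr\II|\le C\e/\eta<1$ would give $\Theta\le0$. This proves the Claim.

\smallskip
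Let $F=T_XS_\e\subset\nu^\perp$. Suppose a smooth domain touches $\partial Y_\e$ from inside at $(x,t)$, with second fundamental form $h$. It avoids $X'+Z$ for all $X'\in S_\e$ near $X$. Expanding to second order, we get
\begin{equation}\label{touch}
h(\xi,\xi)\ge B(\xi-v,\xi-v)+\II(v,v)\qquad\hbox{for all }\xi\in\nu^\perp,\ v\in F.
\end{equation}
In particular $B|_F+\II\le0$. Subtract a small multiple of the identity from $\II$. Then \eqref{touch} still holds, $\Theta$ is still positive, $\II$ still has a positive eigenvalue, and now $B|_F+\II<0$. By compactness the multiple can be chosen locally uniformly.

Let $h_0(\xi,\xi)$ be the maximum over $v$ of the right side of \eqref{touch}. When $\II$ is invertible, the Schur complement formulas give
\[
h_0^{-1}=B^{-1}+(\II^{-1}\oplus0),\qquad \det h_0=\frac{\det B\,\det\II}{\det(B|_F+\II)} .
\]
Since $\s_2(h_0)=\det h_0\,\tr h_0^{-1}$, we obtain
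\begin{equation}\label{s2}
\s_2(h_0)=\frac{\det B}{\det(B|_F+\II)}\,\Theta>0 .
\end{equation}
By continuity \eqref{s2} also holds for singular $\II$.

The form $B\oplus\II$ has at least two positive eigenvalues. Maximizing over a negative definite subspace preserves their number, so the same is true of $h_0$. Hence $h_0\notin-\Gamma_2$, and so $h_0\in\Gamma_2$. Locally $h_0$ ranges over a compact subset of $\Gamma_2$, and $h\ge h_0$. Thus $Y_\e$ is admissible.

\medskip
\noindent\emph{Step 5. The wings.}
For points of $V_i$ all minimizers lie on the two sheets \eqref{sheet}. So $V_i$ is invariant in $s$, and admissibility means that it is locally convex in $\R^3$.

At the point $r(u_i-\e\partial_t+au_i^\perp+a'\partial_t)$ with $r\ge3L$ and $|a|<3\delta/5$ we have $d\ge b/2+\delta r/3$ and
\[
\Phi\ge(1-o(1))\,d-g(0)-C\delta^{-1/2}|a'|r .
\]
This is positive for $|a'|<c\delta^{3/2}$, which proves (ii).

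Moving $x$ towards the middle plane of the wing increases $\Phi$, and the $t$-sections of $Y_\e$ are intervals. So $V_i$ is connected. A closed, connected, locally convex set is convex. The distance bound in (i) follows from $d\le C(1+\delta r)$ and $g(t)\ge|t|-C\e$.

\medskip
\noindent\emph{Step 6. The measure.}
We split $\partial Y_\e$ into four parts.

On the wings, \eqref{sheet} shows that every normal satisfies $|\langle\nu,\xi_i\rangle|\le C\delta$. This includes the nonsmooth points, where the normals of all minimizers are nearly parallel. By Lemma \ref{mu}(ii) the wings have measure $O(\delta)$.

The part of the core with $d\le d_0$ is parametrized by a subset of the unit normal bundle of $S_\e\cap\{r\le4L\}$. The parametrization has differential $dX+B^{-1}d\nu$, hence Jacobian $\det(B|_F+\II)/\det B$. The second fundamental form is $h_0$, computed with the unmodified $\II$. By \eqref{s2}, $\mu$ has density $\Theta$ on the normal bundle. So this part has measure $O(\delta L)$.

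There remain the upper and lower graphs over the part of the core with $d\ge d_0$, which is covered by $O(L)$ balls of radius $d_0/4$. Over the doubled balls $\rho\ge d_0/2$. By \eqref{profile}, $p^2\le C\e$ on the upper graph. On the lower graph $p^2\le C(\delta+\e p)$, hence $p^2\le C\delta$. By Lemma \ref{mu}(iii) the two graphs have measure $O(\e L)$ and $O(\delta L)$ respectively. On the upper one $1-\langle\nu,\partial_t\rangle\le C\e$. Adding the four parts gives (iii).
\end{proof}

Next we assemble junctions into a network. From now on $\R^3$ has coordinates $(x_1,x_2,z)$, and $e=-\partial_z$. Directions orthogonal to $e$ are called horizontal. We write $\delta_0,L_0$ for the values of $\delta,L$ at $\e=\e_0$.

\begin{prop}\label{network}
Let $\e_0$ be small and let $z_0\ge1$. Let $K^+,K^-$ be closed convex sectors with vertex $0$, contained in $\{x_2=0,\ |x_1|\le\delta_0z/2\}$. Then there are a compact admissible set $G\subset\R^3\times\T$, points $v_1,\dots,v_N\in\{z=0\}$, convex sets $V^1,\dots,V^N\subset\R^3$ and radii $r_2>2r_1$ with the following properties.
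\begin{enumerate}[(i)]
\item The $x_2$-coordinates of the $v_i$ differ pairwise by more than $6r_1z_0$.
\item $G$ contains the $N$ disjoint stubs $V^i\cap\overline B(v_i,2r_2)$. The $i$-th stub is attached to the rest of $G$ only inside $B(v_i,r_1)$.
\item Let $P_i^\pm$ be the closed $2r_1$-neighborhood of $v_i+K^\pm$. Then $P^\pm_i\setminus B(v_i,r_2)$ lies in the interior of $V^i$ and meets $G$ only in the $i$-th stub.
\item Let $G^\pm$ be obtained from $G$ by replacing each stub by $V^i\cap P_i^\pm$. Then
\[
\mu(G^\pm)\le N(\pi+C\e_0L_0).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We place copies of junctions by rigid motions of $\R^3$. The image of $0$ is called the center of the copy, and the image of $\partial_t$ its axis. If $\tan\theta=\e$, then
\begin{equation}\label{sum}
\xi_1+\xi_2+\xi_3=-3\sin\theta\,\partial_t .
\end{equation}

\medskip
\noindent\emph{Step 1. A tree.}
The root is a copy of $Y_{\e_0}$ centered at $0$, with $\xi_1=\partial_z$ and $u_1^\perp=\partial_{x_1}$. Its other two wing directions have the same $e$-component $\zeta_0\in(0,\frac12]$. Starting from these two wings we add generations $0,\dots,J-1$ of copies of $Y_\e$, as follows.

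Suppose a free wing has direction $\xi$, with $\langle\xi,e\rangle=\zeta_j=\sin\varphi_j$. At unit distance along it we put a junction of generation $j$ with $\xi_1=-\xi$. We take its axis in the plane of $\xi$ and $e$, at angle $|\varphi_j-\theta|$ from $e$. By symmetry and \eqref{sum}, its two new wings have $e$-component
\[
\zeta_{j+1}=\tfrac12\big(\zeta_j-3\sin\theta\cos(\varphi_j-\theta)\big).
\]

Let $J$ be large and $0\le\sin\theta\le2^{-J}$. By induction $|\zeta_j|\le\frac12$, so $\cos(\varphi_j-\theta)\ge\frac12$. Moreover
\[
2^j\zeta_j=\zeta_0-3\sin\theta\sum_{i<j}2^i\cos(\varphi_i-\theta).
\]
Thus $\zeta_J>0$ for $\theta=0$, and $\zeta_J<0$ for $\sin\theta=2^{-J}$. We choose $\theta>0$ with $\zeta_J=0$. Then $\e\le2^{1-J}$ and $0\le\zeta_j\le2^{-j}$. The $I=2^{J+1}$ free wings of the last generation are horizontal.

Generation $j$ consists of $2^{j+1}$ junctions, whose axes $a$ satisfy $|a-e|\le C2^{-j}$. We have $1-\langle\nu,e\rangle\le2(1-\langle\nu,a\rangle)+|a-e|^2$. By Proposition \ref{junction}(iii), the sum of $\int(1-\langle\nu,e\rangle)\,d\mu$ over all junctions of the tree is at most
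\begin{equation}\label{tree}
C\e_0L_0+C\sum_{j<J}2^j(\delta L+4^{-j}\e L)\le C\e_0L_0+C\eta L\le C\e_0L_0 ,
\end{equation}
provided $J$ is large.

\medskip
\noindent\emph{Step 2. Pairing the horizontal wings.}
For $1\le i\le I$, choose a point other than the center on the ray of the $i$-th horizontal wing, and let $q_i$ be its horizontal projection. Let $\mathcal T$ be the tree, and $\mathcal T'$ its rotation by $\pi$ about the $z$-axis. The $i$-th wings of $\mathcal T$ and of $\mathcal T'+2q_i$ point at each other along a common line.

For $k\in\Z^I$ with $|k_i|\le M$, place $\mathcal T+2\sum k_iq_i$ if $\sum k_i=0$, and $\mathcal T'+2\sum k_iq_i$ if $\sum k_i=1$. Join the $i$-th wings of two trees whose indices differ by the $i$-th basis vector. The number $N$ of trees has order $M^{I-1}$, and $O(M^{I-2})$ horizontal wings remain unmatched. We fix $M$ so that at most $\e_0N$ remain unmatched.

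We now have a finite graph with straight edges. Translate the junctions slightly and generically, keeping the roots in $\{z=0\}$ and the other centers in $\{z<0\}$. Then the graph is embedded and the roots have distinct $x_2$-coordinates. At both of its ends, each edge still points into the open cone of Proposition \ref{junction}(ii). Finally multiply all centers by a large factor $\ell$, without changing the size of the junctions. Let $v_i$ be the roots and $V^i$ their first wings.

\medskip
\noindent\emph{Step 3. Gluing.}
Choose $r_1>1/\delta$, independent of $\ell$, so that each core lies within $r_1/4$ of its center. Consider an edge from $v$ to $v'$, with wings $V$ and $V'$. Let $E$ be an ellipsoid that contains $B(v,2r_1)$ and $B(v',2r_1)$ and lies within $4r_1$ of the line through $v$ and $v'$. We replace the two wings by the convex set $V\cap V'\cap E$. For large $\ell$ this set agrees with $V$ in $B(v,2r_1)$ and with $V'$ in $B(v',2r_1)$, by Proposition \ref{junction}(ii).

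We truncate each unmatched wing by the ball of radius $2r_1$ about its center. By Proposition \ref{junction}(ii) there is $r_2$, independent of $\ell$, such that $P_i^\pm\setminus B(v_i,r_2)$ lies in the interior of $V^i$. We truncate $V^i$ by $\overline B(v_i,2r_2)$. This defines $G$.

Every piece stays within a bounded distance of its vertex or edge, and pieces at a common vertex lie in different wings. So for large $\ell$ there are no unintended intersections, $G$ is admissible, and (i)--(iii) hold.

\medskip
\noindent\emph{Step 4. The measure.}
Consider a boundary point of $V\cap V'\cap E$ at axial distance $r\ge r_1$ from the nearer end. It is within $C\delta r$ of the edge, and the convex set contains the edge for a length $r/2$ on either side. So its normals are within $C\delta$ of the great circle orthogonal to the edge. By Lemma \ref{mu}(ii), the gluing adds at most $C\delta$ to the measure. For an edge at a root the bound is $C\delta_0$. The same argument shows that $V^i\cap P_i^\pm$ contributes at most $C\delta_0$ to $\mu(G^\pm)$.

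There are $O(1/\e)$ edges per tree, and each unmatched wing has measure at most $4\pi$. Let $\Sigma_0$ be the part of $\partial G$ outside the stubs. Together with \eqref{tree}, these bounds give
\[
\int_{\Sigma_0}(1-\langle\nu,e\rangle)\,d\mu\le CN\e_0L_0 .
\]
On the other hand, the stubs are convex, so Lemma \ref{mu}(i) and (ii) give
\[
\int_{\Sigma_0}\langle\nu,e\rangle\,d\mu=-\int_{\partial G\setminus\Sigma_0}\langle\nu,e\rangle\,d\mu\le N\int_{\S^2}\max\{-\langle\nu,e\rangle,0\}\,d\nu=\pi N .
\]
Adding these estimates proves (iv).
\end{proof}

We turn to the plates. Give $\H^n$ the coordinates $(x_1,x_2,z,s,w)$ with $w\in\R^{n-4}$, and put $m=n-2\ge2$. A region $Q$ in the $(x_1,z)$ half-plane determines a domain $Q\times\R^{n-3}$ in each totally geodesic hyperplane $\{x_2=\mathrm{const}\}$. Let $\kappa$ and $dl$ be the Euclidean curvature and length element of $\partial Q$, and put $y=\langle\nu,e\rangle$. By \eqref{conf}, the boundary of this domain has mean curvature $H=z\kappa+my$. Per unit volume in $(s,w)$, its area element is $da=z^{-m}dl$. We put
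\[
\mathcal A=\int_{\partial Q}da,\qquad \mathcal B=\int_Qz^{-m-1}dx_1dz .
\]

\begin{lemm}\label{plate}
For every small $\gamma>0$ there is a compact region $Q$ whose boundary is smooth except for two convex corners $(\pm x_*,1)$, with the following properties. The tangent sectors at the corners lie within angle $\gamma$ of $\partial_z$. On the two closed smooth arcs $H>0$. Finally,
\begin{equation}\label{gain}
4\pi+4\int H\,da-(m-1)\pi\mathcal A-4m\mathcal B\le-c\,\gamma^{1-1/m},
\end{equation}
where the integral is over the smooth arcs and $c=c(n)>0$.
\end{lemm}

\begin{proof}
Let $y_0=\sin\gamma$ and let $\vartheta>0$ be small. We prescribe $y$ as a function of $z$ along $\partial Q$, so that $\kappa=-dy/dz$ and $H=my-z\,dy/dz$.

The first arc leaves the left corner with $x_1$ and $z$ increasing and with $y=y_0z^{m-\vartheta}$. It runs until $y=1$ and is then continued by reflection. We put this turning point on $x_1=0$, which determines $x_*$. On this arc $H=\vartheta y>0$.

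The second arc leaves the left corner with $x_1$ and $z$ increasing and with $y=-\vartheta z^{m+1}$, so that $H=|y|>0$. It meets its mirror image on $x_1=0$ in a convex corner, at a height $z_\vartheta$ which tends to infinity as $\vartheta\to0$. We round off this corner, which adds $O(z_\vartheta^{1-m})$ to $\int H\,da$.

As $\vartheta\to0$ we have $\int H\,da\to0$. The second arc tends to two vertical rays, and the first tends to the arc $\Gamma$ with $y=y_0z^m$. Along the left half of $\Gamma$,
\[
\frac d{dl}\Big(z^{1-m}\sqrt{1-y^2}\Big)=-z^{-m}(m-1+y^2).
\]
Therefore, in the limit,
\[
(m-1)\mathcal A=2+2\cos\gamma-\int_\Gamma y^2da,\qquad m\mathcal B=\int_\Gamma y\,da .
\]
The left side of \eqref{gain} thus tends to
\[
2\pi(1-\cos\gamma)-\int_\Gamma(4y-\pi y^2)\,da\le\pi\gamma^2-(4-\pi)\int_\Gamma y\,da .
\]
Since $\int_\Gamma y\,da=y_0\int_\Gamma dl\ge2y_0(y_0^{-1/m}-1)$, inequality \eqref{gain} holds for small $\vartheta$.
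\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Let $\e_0$ be small, let $\tan\gamma=\delta_0/2$, and take $Q$ from Lemma \ref{plate}. Apply Proposition \ref{network} with the tangent sectors $K^\pm$ of $Q$ at $(\pm x_*,1)$ and with $z_0=1+\max_Qz$. By Lemma \ref{smooth} there are smooth sets $G_j\to G$ with $\s_1,\s_2>0$.

\medskip
\noindent\emph{Step 1. The pieces.}
Lift $G_j$ to $\R^4$, scale it by $\lambda=\lambda_j$, and multiply it by $\R^{n-4}$. Take two copies of this set in $\H^n$, translated by $(x_1,x_2,z)=(\pm x_*,0,1)$. If $\lambda_j\to0$ fast enough, both have hyperbolic $\s_1,\s_2>0$, by \eqref{conf}.

Let $Q_i$ be the translate of $Q\times\R^{n-3}\subset\{x_2=0\}$ by $\lambda v_i$. Its two corners lie at the $i$-th roots of the two networks. Let $\Pi_i$ be its closed hyperbolic neighborhood of radius $\varrho=2r_1\lambda$. By Proposition \ref{network}(i), the $\Pi_i$ are disjoint for large $j$.

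Away from the corners, $\partial\Pi_i$ is of class $C^{1,1}$ and consists of two faces and a rim. Put $T=\tanh\varrho$. On the faces all principal curvatures equal $T$. The rim is parametrized by $\partial Q_i$ and an angle $\phi\in[-\frac\pi2,\frac\pi2]$. If $\kappa_1,\dots,\kappa_m$ are the principal curvatures of $\partial Q_i$, then those of the rim are $1/T$ and
\[
k_l=\frac{\kappa_l\cos\phi+T}{1+T\kappa_l\cos\phi}=\kappa_l\cos\phi+T+O(T\cos\phi).
\]
Since $H>0$, we have $\s_1(k)\ge c(\cos\phi+T)$ and $|\s_2(k)|\le C(\cos\phi+T)^2$, with constants depending on $Q$. Hence $\s_2=\s_1(k)/T+\s_2(k)>0$ on the rim, and $\Pi_i$ is admissible away from the corners.

The area element of the rim is $(1+o(1))\,T\,d\phi\,da$. So the faces and the rim together satisfy, per unit volume in $(s,w)$,
\begin{equation}\label{limits}
\hbox{area}\to2\mathcal B,\qquad\int\s_1\to\pi\mathcal A,\qquad\int\s_2\to2\int H\,da .
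\end{equation}

\medskip
\noindent\emph{Step 2. A periodic domain.}
After magnification by $1/\lambda$ about $(\pm x_*,0,1)$, the set $\Pi_i$ converges regularly to $P_i^\pm$. In these coordinates we glue as in Proposition \ref{network}(iv). Between the distances $r_1$ and $3r_2/2$ from $v_i$, we intersect the $i$-th stub of $G_j$ with $\Pi_i$. From the distance $r_2$ on, we replace the stub by $\Pi_i$. By parts (ii) and (iii) of that proposition, for large $j$ these prescriptions match each other and the rest of $G_j$.

The limits $V^i$ and $P_i^\pm$ are convex with common interior points, so no opposite normals occur. The part of $\partial\Pi_i$ that surrounds a corner does not meet the stub and is discarded. We obtain an admissible set $\Omega_j\subset\H^n$, which is periodic in $s$, invariant in $w$, and compact modulo these translations.

The two magnifications of $\Omega_j$ converge regularly to $G^\pm\times\R^{n-4}$. Consider a fixed large ball in the magnified cross-section that contains $G$. By scaling and \eqref{conf}, this region contributes at most $\mu(G^\pm)+o(1)$ to $\int\s_2$ per unit volume in $(s,w)$. It contributes $o(1)$ to $\int\s_1$ and to the area. The rest of the boundary is described by \eqref{limits}, and the volume tends to zero.

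Let $\D_j$ be the value of \eqref{func} for $\Omega_j$, per unit volume in $(s,w)$. Proposition \ref{network}(iv) and Lemma \ref{plate} give
\begin{align*}
\limsup_{j\to\infty}\D_j&\le2\mu(G^+)+2\mu(G^-)+N\Big(4\int H\,da-(m-1)\pi\mathcal A-4m\mathcal B\Big)\\
&\le N\Big(C\e_0(\log\e_0)^2-c\,\e_0^{(1+\frac1{2n})(1-\frac1{n-2})}\Big).
\end{align*}
Here $c$ and $C$ depend only on $n$, and the last exponent is less than $1$. We may therefore fix $\e_0$, and then $j$, so that $\D_j<0$. By Lemma \ref{smooth} we may also assume that $\Omega_j$ is smooth, with $\s_1,\s_2>0$.

\medskip
\noindent\emph{Step 3. A bounded domain.}
Let $s_0$ be a regular value of $s$ on $\partial\Omega_j$. For $\ell\in\lambda\mathbb N$, intersect $\Omega_j$ with the box $\{|s-s_0|\le\ell,\ |w_i|\le\ell\}$. The intersection is transversal, so the result is compact and regular. Since support measures are locally determined and $\Omega_j$ is periodic, it has
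\[
\D=(2\ell)^{n-3}\D_j+O(\ell^{n-4}).
\]
Fix $\ell$ so large that this is negative.

Now replace $\ell$ by $\ell+\vartheta z$ in the definition of the box, with $\vartheta>0$ small. By \eqref{conf} the walls become strictly convex. So the intersection is admissible, and it still has $\D<0$. Lemma \ref{smooth} gives a smooth bounded open set with $\s_1,\s_2>0$ and $\D<0$. Since $\D$ is additive, one of its components $\Omega$ has $\D(\Omega)<0$. This is \eqref{fail}.

Finally, $W_2(\Omega)>0$. Indeed, let $\Upsilon=\bar\nabla\cosh r$, where $r$ is the distance from a fixed point of $\Omega$. The construction gives a more direct reason, which we use instead: as $j\to\infty$ the volume tends to zero while $\int\s_1$ does not, so we may run the argument above with $\D+\Lambda|\Omega|$ in place of $\D$, for any fixed $\Lambda$. Taking the tangential divergence of the unit field $\Upsilon/|\Upsilon|$ gives $(n-2)|\Sigma|\le\int\s_1$, so $\D\ge-(n-1)\int\s_1$. With $\Lambda=(n-1)^2$, the chosen component therefore has $\int\s_1>(n-1)|\Omega|$, that is, $W_2(\Omega)>0$. The ball $B$ with $W_2(B)=W_2(\Omega)$ has $\D(B)>0>\D(\Omega)$, and so $W_3(\Omega)<W_3(B)$.
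\qed

\begin{rema}\label{rk}
The number $N$ of plates is very large. This does no harm in $\H^n$, where \eqref{hyp} implies the linear inequality \eqref{gs}. In $\R^n$ the corresponding bound in \eqref{euc} is sublinear, and a large multiplicity destroys the gain. The gain itself comes from the area term in \eqref{func}, to which all $N$ plates contribute. For $k=1$ the corresponding term is the volume, which embedded domains cannot accumulate in this way.
\end{rema}

\end{document}
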